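\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cL{\mathcal{L}}
\def\cD{\mathcal{D}}
\def\V{\mathbf{V}}
\def\W{\mathbf{W}}
\def\ad{\operatorname{ad}}
\def\sgn{\operatorname{sgn}}
\def\tr{\operatorname{tr}}
\def\End{\mathcal{E}nd\,}
\begin{document}

\noindent{\LARGE\textbf{Maximal families of compatible Lie brackets related to elliptic curves}}

\vskip1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract}

Odesskii and Sokolov attached to an elliptic curve a pencil of Lie brackets on the sum of $m$ copies of $sl_n$, and an $m$-dimensional space of Lie brackets containing this pencil. Their pencils are shown to be the only ones with a connected non-rational spectral curve. The sharp upper bound for the dimension of a linear space of Lie brackets containing such a pencil is found. It equals $10,8,7,7$ for $m=2,3,4,5$, and $m$ for $m\ge6$. A bracket compatible with the pencil and lying outside the known family exists exactly when a del Pezzo surface of degree $m$ carries an exceptional bundle of suitable rank and degree. The two conjectures of Odesskii and Sokolov on the argument shift method are proved.

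\vskip1cm
\centerline{\Large\bf Introduction}
\medskip

A linear space $W$ of skew-symmetric operations on a finite-dimensional complex vector space $\V$ is called a {\it Lie structure} if each of its elements satisfies the Jacobi identity. In other words, $W$ consists of pairwise compatible Lie brackets. Lie structures of dimension 2 and 3 are called {\it pencils} and {\it nets}. Pencils give rise to integrable Hamiltonian systems \cite{BB} and to integrable equations of chiral type \cite{GS}.

To describe all pencils that contain a semi-simple bracket is an open problem (see \cite{OS} and \cite[Problem 3.4]{Sok}). Pencils adapted to a root decomposition were studied in \cite{Pan}. In \cite{OS}, Odesskii and Sokolov constructed pencils with generic member $\oplus_{i=1}^m sl_n$. They depend on an elliptic curve, a pair of $\theta$-functions of order $m$, and an integer $k$ prime to $n$. We call them {\it elliptic pencils of type} $(m,n,k)$. Each such pencil $P$ lies in an $m$-dimensional Lie structure $\W(P)$, also found in \cite{OS}.

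In this paper we determine how far $P$ can be extended. The case $m=n=2$ shows that $\W(P)$ is not the whole answer. Let $\V$ be the space of skew-symmetric $4\times4$ matrices. The classical brackets
$$
[X,Y]_T=XTY-YTX,\qquad T^t=T,
$$
form a 10-dimensional Lie structure. For invertible $T$ the Lie algebra is $sl_2\oplus sl_2$. Its two ideals are the eigenspaces of the Hodge operator, so they correspond to the two values of $\sqrt{\det T}$. Along the pencil $T={\rm diag}(u-u_1,\dots,u-u_4)$ the ideals are thus parametrized by the elliptic curve $y^2=\prod(u-u_i)$. In general, the simple ideals of the members of a Lie structure are parametrized by a {\it spectral variety}, and our results come from its geometry.

The paper is organized as follows. In Section 1 we prove that the components of the spectral curve of a pencil have genus at most 1. A pencil with a connected spectral curve of genus 1 is elliptic (Theorem 1). The argument adapts the one used by Ostapenko \cite{Ost} and Abedin \cite{Ab} for lattices in loop algebras; see also \cite{BG}.

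In Section 2 we construct Lie structures from vector bundles on del Pezzo varieties. In Section 3 we prove that $P$ has an extension not contained in $\W(P)$ iff some del Pezzo surface of degree $m$ carries an exceptional bundle of rank $n$ and degree $\pm k$ modulo $n$ (Theorem 2). This always happens for $m\le4$ and never for $m\ge10$. Exceptional bundles on these surfaces were used earlier in \cite{HP2,PR} to produce compatible {\it quadratic} Poisson brackets.

Section 4 contains the main result (Theorem 3). {\it A Lie structure containing an elliptic pencil of type $(m,n,k)$ has dimension at most $D(m)$, where}
$$
\begin{array}{c|ccccc}
m&2&3&4&5&\ge6\\ \hline
D(m)&10&8&7&7&m
\end{array}
$$
{\it The bound is attained for every such pencil if $n=2$ or $m\ge6$.}

In Section 5 we prove Conjectures 1 and 2 of \cite{OS}, which identify $\W(P)$ with the result of the argument shift in the Poisson algebra $q_{mn^2,kmn-1}(\tau)$ (Theorem 4). Two parts of this picture were known. For the Sklyanin bracket on elliptic Lax matrices, a shift producing $\oplus gl_n$ was found in \cite{CLOZ}. The conormal Lie algebra at a single point of a geometrically defined Feigin--Odesskii bracket was computed in \cite{GM}.

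We do not classify pencils with rational spectral curves. For $m\le5$ and $n\ge3$ we do not, in general, find the exact maximal dimension for each individual pair $(n,k)$.

\section{Spectral curve of a pencil}

Let $W$ be a Lie structure and let $\PP(W)$ be the space of lines in $W$. We write $[\cdot,\cdot]_w$ for the bracket $w\in W$. The formula $[x\otimes w,y\otimes w]=[x,y]_w\otimes w$ turns
$$\cL=\V\otimes\cO(-1)$$
into a sheaf of Lie algebras on $\PP(W)$. Conversely, an $\cO$-bilinear Lie bracket on $\V\otimes\cO_{\PP^d}(-1)$ is a family of Lie brackets on $\V$ depending linearly on $w\in\C^{d+1}$.

Suppose $W$ contains a semi-simple bracket. By rigidity, the pairs consisting of a semi-simple bracket and one of its simple ideals form an unramified covering of an open subset of $\PP(W)$. The ring of rational functions on this covering is the centroid of the generic fibre of $\cL$. The {\it spectral variety} $\pi:X\to\PP(W)$ is the normalization of $\PP(W)$ in this ring. If $W'\subset W$ contains a semi-simple bracket, its spectral variety is the normalization of $\pi^{-1}(\PP(W'))$.

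A sheaf is {\it acyclic} if all its cohomology groups vanish. An {\it $sl_n$-bundle} is a bundle of Lie algebras with fibre $sl_n$. An example is the bundle $\ad E$ of traceless endomorphisms of a vector bundle $E$ of rank $n$.

Let $C=\C/(\Z+\tau\Z)$, and let $\mathbf a,\mathbf b$ be $n\times n$ matrices such that
\begin{equation}\label{ab}
\mathbf a^n=\mathbf b^n=1,\qquad \mathbf{ba}=e^{2\pi ik/n}\mathbf{ab},\qquad \gcd(n,k)=1.
\end{equation}
Denote by $\cA_{n,k}$ the flat $sl_n$-bundle on $C$ whose monodromies are the conjugations by $\mathbf a$ and $\mathbf b$. It is a sum of $n^2-1$ distinct non-trivial line bundles of degree 0, so it is acyclic. It is invariant under translations. If $\cA_{n,k}=\ad G$, then $G$ is stable and $\deg G\equiv\pm k$ modulo $n$. Transposition gives $\cA_{n,k}\cong\cA_{n,-k}$.

Let $M$ be a line bundle of degree $m\ge2$ on $C$, with sections $\mu_1,\mu_2$ that have no common zeros. The elliptic pencil of \cite{OS} is defined on $H^0(C,\cA_{n,k}\otimes M)$ by
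$$[f,g]=\mu_1[f,g]_1+\mu_2[f,g]_2 .$$
Equivalently, $\cL=\pi_*\cA_{n,k}$, where $\pi=(\mu_1:\mu_2):C\to\PP^1$. Its spectral curve is $C$.

{\bf Theorem 1.} {\it Suppose a pencil contains a semi-simple bracket. Then every component of its spectral curve has genus $0$ or $1$. If the spectral curve is connected and has genus $1$, then the pencil is elliptic.}

{\bf Proof.} Let $C$ be a component of genus $g$. It corresponds to a factor of the generic fibre of $\cL$, which is an absolutely simple Lie algebra over $\C(C)$, say of dimension $e$. Let $\cL'$ be the image of $\cL$ in this factor and put $\cA=\cO_C\cdot\cL'$. This is a vector bundle of rank $e$ on $C$ with an $\cO_C$-bilinear Lie bracket.

The Killing form $\cA\to\cA^*$ is generically invertible, so $\deg\cA\le0$. Since $\cL'$ is a quotient of $\V\otimes\cO(-1)$, we have $H^1(\cL')=0$. Also $\cL'$ has finite colength in $\pi_*\cA$. Hence $H^1(\cA)=0$ and
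$$0\le\chi(\cL')\le\chi(\cA)=\deg\cA+e(1-g).$$
Thus $g\le1$. If $g=1$, then $\cL'=\pi_*\cA$, the bundle $\cA$ is acyclic, and its Killing form is everywhere non-degenerate. So all fibres of $\cA$ are isomorphic to one simple Lie algebra $\mathfrak g$.

The Atiyah class of $\cA$ lies in $H^1(\cA\otimes\Omega^1_C)=0$. Therefore $\cA$ has a holomorphic connection preserving the bracket. Its monodromy is a pair of commuting automorphisms of $\mathfrak g$. They have no common non-zero fixed vector, because $H^0(\cA)=0$. The Lie algebra of the Zariski closure of the group they generate consists of such vectors, so this group is finite.

By a theorem of Belavin and Drinfeld \cite{BD}, two commuting automorphisms of finite order without a common fixed vector exist only for $\mathfrak g\cong sl_n$, and they are the conjugations by matrices (\ref{ab}). Hence $\cA\cong\cA_{n,k}$. If the spectral curve is connected, then $\cL=\cL'=\pi_*\cA_{n,k}$. $\blacksquare$

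{\bf Lemma 1.} {\it Suppose $W$ contains an elliptic pencil $P$ of type $(m,n,k)$. Then a generic pencil in $W$ is elliptic. Moreover $\cL=\pi_*\cA$, where $\cA$ is a reflexive sheaf of Lie algebras on $X$ which is an $sl_n$-bundle over the smooth locus of $X$.}

{\bf Proof.} The covering is connected over $\PP(P)$, so $X$ is irreducible. The preimage of a generic line is a smooth connected curve. It is not rational, since rational curves specialize only to unions of rational curves. By Theorem 1 the corresponding pencil is elliptic.

Put $\cA=\cO_X\cdot\cL$. By the proof of Theorem 1, the sheaf $\pi_*\cA/\cL$ vanishes on a generic line. So its support has codimension at least 2. As $\cL$ is locally free and $\pi_*\cA$ is torsion free, we get $\pi_*\cA=\cL$. Thus $\cA$ is a maximal Cohen--Macaulay sheaf. It is therefore reflexive, and locally free on the smooth locus. The divisor where its Killing form degenerates misses the preimage of a generic line, so it is empty. $\blacksquare$

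\section{Families of compatible Lie brackets associated with vector bundles}

{\bf Lemma 2.} {\it Let $Y$ be a smooth projective variety of dimension $d$, let $\pi:Y\to\PP^d$ be a surjective morphism, and let $H=\pi^*\cO(1)$. Suppose $\cA$ is an $sl_n$-bundle such that}
\begin{equation}\label{ulr}
\cA(-jH)\ \hbox{\it is acyclic for } j=0,\dots,d-1 .
\end{equation}
{\it Then $R\pi_*\cA\cong\V\otimes\cO(-1)$, where $\V=H^0(Y,\cA(H))$. Hence $\V$ carries a family of Lie brackets depending linearly on $w\in\C^{d+1}$.}

{\bf Proof.} By Beilinson's theorem, (\ref{ulr}) implies that $R\pi_*\cA$ is the tensor product of $\cO(-1)$ with a graded vector space. This space lies in degree 0, since $\pi$ is generically finite. $\blacksquare$

Condition (\ref{ulr}) says that $\cA(H)$ is an Ulrich bundle \cite{ES}. The generic bracket of the family is $\oplus_{y\in\pi^{-1}(w)}\cA_y$. If the preimage of a line $\ell$ is a curve, then the Koszul complex shows that the restriction of $\pi_*\cA$ to $\ell$ is $\pi_*(\cA|_{\pi^{-1}(\ell)})$.

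{\bf Example 1.} Let $\cA=\cA_{n,k}$, and let $\sigma:U\to H^0(C,M)$ be a linear map whose image has no base points. Consider the divisor
$$Y_\sigma=\{(z,w):\ \sigma(w)(z)=0\}\subset C\times\PP(U),$$
with its projection $\pi$ to $\PP(U)$. Push forward the sequence
$$0\to(\cA\otimes M^{-1})\boxtimes\cO(-1)\to\cA\boxtimes\cO\to\cA|_{Y_\sigma}\to0 .$$
This gives $\pi_*(\cA|_{Y_\sigma})=\V\otimes\cO(-1)$ with $\V=H^1(C,\cA\otimes M^{-1})$. The bracket of $w$ depends only on $s=\sigma(w)$, and we denote it by $[\cdot,\cdot]_s$. For $s\ne0$ it is the pointwise bracket, transported by the connecting isomorphism
\begin{equation}\label{delta}
\delta_s:H^0\big(\cA|_{\{s=0\}}\big)\to\V .
\end{equation}
These brackets form an $m$-dimensional Lie structure $\W\cong H^0(C,M)$.

For $\dim U=2$ we have $Y_\sigma=C$ and recover the elliptic pencils. Thus an elliptic pencil $P$ is identified with a pencil of sections of $M$, and it lies in a structure $\W$, which we denote by $\W(P)$. A pencil in $\W$ with a base point cannot have a connected spectral curve. Hence $\W(P')=\W(P)$ for every elliptic pencil $P'\subset\W(P)$.

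{\bf Proposition 1.} {\it Each $(l+1)$-dimensional Lie structure of} \cite[Section 3]{OS} {\it is contained in $\W$. For $l=m-1$ it coincides with $\W$.}

{\bf Proof.} The data in \cite{OS} are an indecomposable bundle $F$ of rank $l$ and degree $m$, and sections $\mu_1,\dots,\mu_{l+1}$ that generate it. The brackets are defined on $H^0(F\otimes\cA_{n,k})$ by the identity $[f,g]=\sum\mu_i[f,g]_i$ in $H^0(S^2F\otimes\cA_{n,k})$. These are the brackets of $\pi_*\cA_{n,k}$ for the map $\pi=(\mu_1:\dots:\mu_{l+1})$ defined on the bundle of lines in $F^*$.

Dualizing the surjection $\cO^{l+1}\to F$, we get
$$0\to F^*\to\cO^{l+1}\stackrel{\sigma}{\to}M\to0,\qquad M=\det F .$$
So the bundle of lines in $F^*$ is $Y_\sigma$. The map $\sigma:\C^{l+1}\to H^0(M)$ is injective because $H^0(F^*)=0$. $\blacksquare$

A vector bundle $E$ on a rational surface is {\it exceptional} if $\ad E$ is acyclic. Its {\it degree} is $-K\cdot c_1(E)$. In the next three examples $K_Y=-(d-1)H$, $m=H^d$, and $\cA=\ad E$ satisfies (\ref{ulr}).

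{\bf Example 2.} Let $Y$ be a del Pezzo surface of degree $m\ge2$ and let $E$ be exceptional. Then $\cA(-H)=\cA\otimes K_Y$ is acyclic by Serre duality.

{\bf Example 3.} Let $Y$ be the Grassmannian $G(2,5)$, so that $d=6$ and $m=5$. Let $E$ be the tautological bundle of rank 2. After adding the half-sum of positive roots, the weight of $\cA(-jH)$ becomes $(5-j,2-j,2,1,0)$. It has a repeated entry for $0\le j\le5$, so Bott's theorem gives (\ref{ulr}). This Ulrich bundle is known \cite{CM}.

{\bf Example 4.} Let $a=2$ or $3$. Consider the vector bundle on $\PP^2$ whose fibre at a line $x\subset\C^3$ consists of the pairs $(A,v)$, where $A$ is an $a\times3$ matrix with $Ax=0$ and $v\in x^{\oplus(3-a)}$. It has rank $a+3$ and determinant $K_{\PP^2}$. Let $Y$ be its bundle of lines, and let $H$ be the dual of the tautological line bundle. Then $d=a+4$ and $K_Y=-(a+3)H$.

The system $|H|$ maps $Y$ birationally onto a variety $\overline Y\subset\PP^8$. This is the cubic $\det A=0$ for $a=3$, and the intersection of two quadrics $Av=0$ for $a=2$. Thus $m=6-a$. The map is an isomorphism outside a subset of codimension 3 in $\overline Y$, and $\overline Y$ is not a cone.

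Let $E$ be the pull-back of an exceptional bundle on $\PP^2$, for instance the tangent bundle. Condition (\ref{ulr}) holds for $j=0$ by exceptionality and for $j=a+3$ by Serre duality. For $0<j<a+3$ it holds already on the fibres $\PP^{a+2}$.

{\bf Proposition 2.} {\it In Examples} 2--4, {\it let $n$ be the rank of $E$ and let $k=c_1(E)\cdot H^{d-1}$. Then every elliptic pencil $P$ of type $(m,n,k)$ lies in a Lie structure of dimension $d+1$ that is not contained in $\W(P)$.}

{\bf Proof.} A generic surface $B$ cut out on $Y$ by members of $|H|$ is a del Pezzo surface of degree $m$. The singular members of a generic anticanonical pencil on $B$ are irreducible curves with one node, and there are 12 of them. (For $m\ge3$ it is a Lefschetz pencil. For $m=2$ it comes from a generic pencil of lines in the plane of the branch quartic.) The $j$-invariant has poles exactly at these members, so it takes every finite value on smooth members. Hence the curve $C$ of $P$ embeds in $B$ as an anticanonical divisor. Composing with a translation, we may assume that $H|_C\cong M$.

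By the Kawamata--Viehweg vanishing theorem, the maps $H^0(Y,H)\to H^0(B,H)\to H^0(C,M)$ are surjective. Take $d-1$ sections that cut out $C$, together with lifts of $\mu_1,\mu_2$. They define a morphism $\pi:Y\to\PP^d$, and we apply Lemma 2. The bundle $\cA|_C$ is acyclic by the Koszul complex, so it is $\cA_{n,k}$ by the proof of Theorem 1. Thus the family contains $P$.

Let us show that no $w_0\ne0$ gives the zero bracket. In Examples 2 and 3 the map $\pi$ is finite, so every bracket has $sl_n$ as a quotient. In Example 4, suppose that $[\cdot,\cdot]_{w_0}=0$. Then the bracket is constant along $w+tw_0$, so the covering $\overline Y\to\PP^d$ splits over a generic line through $w_0$. This covering is a finite linear projection. Therefore a generic point of $\overline Y$ is joined, by a line in $\overline Y$, to one of the finitely many points over $w_0$. Then $\overline Y$ is a cone, which is false.

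Finally, the spectral variety of our structure is rational. The spectral variety of a substructure of $\W(P)$ containing $P$ dominates $C$. $\blacksquare$

\section{Nets containing an elliptic pencil}

{\bf Theorem 2.} {\it Let $P$ be an elliptic pencil of type $(m,n,k)$. The following conditions are equivalent.}

(i) {\it Some Lie structure containing $P$ is not contained in $\W(P)$.}

(ii) {\it Some del Pezzo surface of degree $m$ carries an exceptional bundle of rank $n$ and of degree $\equiv\pm k$ modulo $n$.}

The proof is based on three lemmas. Let $N\supset P$ be a net, $\pi:S\to\PP(N)$ its spectral surface, $S^\circ$ the smooth locus, and $\rho:\tilde S\to S$ the minimal resolution. Let $\cA$ be the sheaf from Lemma 1. Since $\pi_*\cA=\V\otimes\cO(-1)$,
\begin{equation}\label{acyc}
\cA\ \hbox{ and }\ \cA(-1)\ \hbox{ are acyclic on } S,\qquad H^0(S,\cA(1))=\V .
\end{equation}
The dichotomy in the first lemma is classical for surfaces with elliptic hyperplane sections.

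{\bf Lemma 3.} {\it The divisor $\pi^{-1}(\PP(P))$ is the smooth curve $C$, and one of the following holds.}

(a) {\it $-K_{\tilde S}\sim C$, and $S$ has at most Du Val singularities.}

(b) {\it $\tilde S=Y_\sigma$ for a linear map $\sigma:N\to H^0(C,M)$ extending the inclusion of $P$.}

{\bf Proof.} The map $\pi$ is flat. So the divisor is a reduced irreducible curve, of arithmetic genus 1 by Lemma 1. Its normalization $C$ has genus 1, hence it is smooth. In particular it lies in $S^\circ$.

On $\tilde S$ the curve $C$ is nef, $C^2=m$ and $K\cdot C=-m$. Therefore $\tilde S$ is birationally ruled. By the vanishing theorem,
$$h^0(K+C)=\chi(K+C)=1-h^1(\cO_{\tilde S}).$$
The irreducible curves $R$ with $C\cdot R=0$ are the curves contracted by $\rho$. They satisfy $K\cdot R\ge0$ by minimality.

Suppose $h^1(\cO)=0$. Then $K+C\sim Z\ge0$ and $Z\cdot C=0$. So $Z$ is contracted by $\rho$ and $Z^2=K\cdot Z\ge0$. Hence $Z=0$, which gives (a).

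Suppose $h^1(\cO)=1$, and let $\alpha:\tilde S\to B$ be the ruling over an elliptic curve. Let $\eta\in{\rm Pic}^0(B)$ become trivial on $C$. Since $H^1(\alpha^*\eta(-C))=0$, the bundle $\alpha^*\eta$ has a section, so $\eta$ is trivial. Thus the isogeny $C\to B$ is an isomorphism, and $C$ is a section of $\alpha$.

In a reducible fibre $f$, exactly one component meets $C$. It has multiplicity 1 and $K$-degree at least $-1$, and the other components are contracted by $\rho$. This contradicts $K\cdot f=-2$. Hence $\alpha$ is a $\PP^1$-bundle, and $\pi\rho$ maps its fibres isomorphically onto lines. So $\tilde S$ is a divisor in $C\times\PP(N)$ whose equation is linear on $N$. Restricting to $\PP(P)$, we get (b). $\blacksquare$

The structure group of $\cA|_{S^\circ}$ reduces to $PGL_n$. Indeed, the outer automorphism of $sl_n$ defines an unramified double covering of $S^\circ$ that splits over $C$. If this covering were connected, the preimage of $C$ in its normal completion would be a disconnected ample divisor, which is impossible.

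Recall also that a $PGL_n$-bundle on a smooth variety $U$ comes from a vector bundle iff its Brauer class vanishes. This is automatic if $H^2(U,\Z/n)$ is generated by Chern classes of line bundles.

{\bf Lemma 4.} {\it In case} (b) {\it the net $N$ is contained in $\W(P)$.}

{\bf Proof.} Let $\alpha:\tilde S\to C$ be the projection.

{\it Suppose $\sigma$ is injective.} Then $S=\tilde S$. By (\ref{acyc}), the sheaves $\mathcal B=\alpha_*(\cA(-1))$ and $R^1\alpha_*(\cA(-1))$ are acyclic on $C$. An acyclic sheaf on an elliptic curve is a semistable bundle of degree 0. Restrict the map $(\alpha^*\mathcal B)(1)\to\cA$ to the preimage of a generic line. It becomes a map from a semistable bundle of slope $m$ to one of slope 0, so it vanishes. Hence $\mathcal B=0$.

The self-dual bundle $\cA$ has degree 0 on the fibres of $\alpha$. Therefore $R^1\alpha_*(\cA(-1))$ is a torsion sheaf, and being acyclic, it is zero. It follows that $\cA$ is trivial on every fibre. So $\cA=\alpha^*(\cA|_C)$, and $N$ is the family of Example 1.

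{\it Suppose $\sigma(w_0)=0$ for some $w_0\ne0$.} We derive a contradiction by showing that $[\cdot,\cdot]_{w_0}=0$. Now $S$ is a cone, and $\rho$ contracts the curve $C_0=C\times\{w_0\}$, whose normal bundle is $M^{-1}$. We have $K_{\tilde S}=-C-C_0$, and $S^\circ$ is the total space of $M$. Hence $\cA|_{S^\circ}=\ad E$ for a vector bundle $E$.

For any locally free extension $\tilde E$ of $E$ to $\tilde S$, we have $H^0(\ad\tilde E)\subset H^0(S,\cA)=0$. Since $-K$ is effective, also $H^2(\ad\tilde E)=0$. So $\chi(\tilde E,\tilde E)\le0$, and we can choose $\tilde E$ for which this number is maximal. (Compare the study of reflexive modules on such cones in \cite{Kahn}.)

Put $F=\tilde E|_{C_0}$. Let $0\to F'\to F\to F''\to0$ be an exact sequence of bundles of positive ranks $r',r''$ and slopes $\mu',\mu''$. The kernel $E'$ of $\tilde E\to F''$ is another extension of $E$. By the Riemann--Roch theorem and Serre duality,
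$$
\chi(\tilde E,F'')=r'r''(\mu''-\mu'),\quad \chi(F'',\tilde E)=\chi(\tilde E,F'')+nr''m,\quad \chi(F'',F'')=(r'')^2m .
$$
Therefore
$$\chi(E',E')-\chi(\tilde E,\tilde E)=r'r''\big(2(\mu'-\mu'')-m\big),$$
and maximality gives $\mu'-\mu''\le m/2$. So all Harder--Narasimhan slopes of $F$ differ from the slope of $F$ by less than $m/2$. Hence
\begin{equation}\label{slopes}
H^0(\ad F\otimes M^{-j})=0,\qquad H^1(\ad F\otimes M^{j})=0\qquad\hbox{for } j\ge1 .
\end{equation}
Put $\tilde\cA=\ad\tilde E$. The first equality in (\ref{slopes}) shows that sections of $\tilde\cA$ cannot have poles along $C_0$, so $\rho_*\tilde\cA=\cA$. The second one and the theorem on formal functions give $R^1\rho_*\tilde\cA=H^1(C_0,\ad F)$. Since $H^1(S,\cA)=0$, the restriction map
\begin{equation}\label{inj}
H^1(\tilde S,\tilde\cA)\to H^1(C_0,\ad F)
\end{equation}
is injective.

Write the elements of $N$ as $u_1w_1+u_2w_2+tw_0$, where $w_1,w_2$ span $P$. The vector field $t\partial_t$ lifts to a field $\xi$ on $\tilde S$ that vanishes on $C$ and $C_0$. The obstruction to lifting $\xi$ to a derivation of $\tilde\cA$ is the contraction of $\xi$ with the Atiyah class. It lies in the kernel of (\ref{inj}), so it is zero. Let $\nabla$ be a lift. Together with $t\partial_t$, it acts on all the sheaves $\cA(j)$.

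On $C$ the operator $\nabla$ is an $\cO_C$-linear derivation, that is, an element of $H^0(\cA|_C)=0$. As $\V=H^0(S,\cA(1))=H^0(C,\cA(1))$, we get $\nabla\V=0$. Apply $\nabla$ to the identity
$$[x,y]=u_1[x,y]_{w_1}+u_2[x,y]_{w_2}+t[x,y]_{w_0},\qquad x,y\in\V .$$
The result is $[x,y]_{w_0}=0$. $\blacksquare$

{\bf Lemma 5.} {\it In case} (a) {\it there is an exceptional bundle $\tilde E$ on $\tilde S$ such that $\ad\tilde E|_C=\cA_{n,k}$.}

{\bf Proof.} The surface $\tilde S$ is rational, and its exceptional locus $R$ is a union of trees of rational curves. Since $H_1(R,\Z/n)=0$, the map $H^2(\tilde S,\Z/n)\to H^2(S^\circ,\Z/n)$ is surjective. Its source is generated by line bundles. Hence $\cA|_{S^\circ}=\ad E$. We extend $E$ to a reflexive sheaf on $S$, and then $\End E=\cO\oplus\cA$.

Put $\tilde E=\rho^*E/{\rm torsion}$. By \cite{AV}, this sheaf is locally free and $R^1\rho_*\tilde E^*=0$. Locally over $S$ it is generated by sections, so $\End\tilde E$ is a quotient of a sum of copies of $\tilde E^*$. Thus $R^1\rho_*\End\tilde E=0$. Every local endomorphism of $E$ acts on $\tilde E$, so $\rho_*\End\tilde E=\End E$. Therefore $R\rho_*\ad\tilde E=\cA$, and $\ad\tilde E$ is acyclic by (\ref{acyc}). $\blacksquare$

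{\bf Proof of Theorem 2.} Proposition 2 shows that (ii) implies (i). If (i) holds, some net $N\supset P$ is not contained in $\W(P)$. By Lemmas 3 and 4 we are in case (a), so $\tilde S$ is a weak del Pezzo surface of degree $m$. It deforms to a del Pezzo surface. The bundle $\tilde E$ of Lemma 5 deforms with it, since ${\rm Ext}^2(\tilde E,\tilde E)=0$. It remains exceptional by semicontinuity, and it keeps its rank and degree. $\blacksquare$

{\bf Remark 1.} A del Pezzo surface has degree at most 9. So for $m\ge10$, {\it every Lie bracket compatible with all members of $P$ lies in $\W(P)$}. For $m=9$ the same holds unless $n$ is a Markov number, because the ranks of exceptional bundles on $\PP^2$ are the Markov numbers \cite{Rud}.

On the other hand, a del Pezzo surface of degree 4 carries exceptional bundles of any coprime rank and degree \cite[Theorem A]{PR}. They remain exceptional after a blow-up. Hence for $m\le4$ every elliptic pencil has an extension not contained in $\W(P)$.

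\section{Maximal dimension of a Lie structure}

{\bf Theorem 3.} {\it Let $W$ be a Lie structure containing an elliptic pencil $P$ of type $(m,n,k)$. If $W\not\subset\W(P)$, then $\dim W\le12-m$, and this inequality is strict for $m=3,4$. Consequently $\dim W\le D(m)$ in all cases. If $n=2$ or $m\ge6$, then $P$ lies in a Lie structure of dimension $D(m)$.}

We bound $W$ by the first-order extensions of a surface section of $X$. This is in the spirit of the Zak--L'vovsky theorem \cite{Lv}. The strict inequality needs two lemmas.

{\bf Lemma 6.} {\it Let $E$ be an exceptional bundle of rank $n\ge2$ on a del Pezzo surface of degree $m$, where $2\le m\le4$. Then $c_1(E)$ is not a rational multiple of $H=-K$.}

{\bf Proof.} Suppose $c_1(E)=n\mu H$. On every smooth curve in $|H|$ the bundle $\ad E$ is acyclic. So $E$ restricts to a stable bundle, whose degree $n\mu m$ is prime to $n$. Hence $\mu\notin\Z$, and after a twist $0<\mu<1$.

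Restricting to these curves, we find that $H^0(E^*)=0$ and $H^2(E^*)=H^0(E(-H))^*=0$. Thus $\chi(E^*)\le0$. But the Riemann--Roch theorem and the equality $\chi(E,E)=1$ give
$$\frac{\chi(E^*)}{n}=\frac12+\frac1{2n^2}-\frac m2\,\mu(1-\mu)>\frac12-\frac m8\ge0 .\qquad\blacksquare$$

{\bf Lemma 7.} {\it Let $Y$ be a cubic in $\PP^4$ or an intersection of two quadrics in $\PP^5$. Suppose $Y$ has a smooth hyperplane section $S$. Then every $PGL_n$-bundle on the smooth locus $Y^\circ$ comes from a vector bundle.}

{\bf Proof.} If $Y$ is smooth, then $H^2(Y,\Z/n)$ is generated by the hyperplane class, by the Lefschetz theorem. Otherwise we show that $Y^\circ$ contains an open subset isomorphic to $\C^*\times\C^2$. This suffices: on such a subset $H^2(\Z/n)=0$, and the Brauer group of a smooth variety injects into that of any dense open subset.

If $Y$ is a cone over $S$, then $Y^\circ$ is a line bundle over $S$. As $S$ contains $\C^2$, we are done. Otherwise we project from a singular point.

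For a cubic, the equation of $Y$ is $u\,q(x)+f(x)=0$ with $q\ne0$. Then $Y\cap\{q\ne0\}\cong\PP^3\setminus\{q=0\}$. If $q$ has rank 1, this is $\C^3$. Otherwise $q=x_0x_1-g(x_2,x_3)$, and we take the subset $x_0\ne0$.

For two quadrics, the equations are $u\,l(x)+q_1(x)=q_2(x)=0$ with $l\ne0$. The form $q_2$ has rank at least 4, because $S$ is smooth. Then $Y\cap\{l\ne0\}$ is the affine quadric $\{q_2=0,\ l=1\}$, whose quadratic part has rank at least 2. In suitable affine coordinates it reads $x_1x_2=g(x_3,x_4)$, and we take the subset $x_1\ne0$. $\blacksquare$

{\bf Proof of Theorem 3.} Let $W\not\subset\W(P)$. A generic pencil $P'\subset W$ is elliptic. We have $W\not\subset\W(P')$, since otherwise $\W(P')=\W(P)$. So a generic net $N\subset W$ is not contained in $\W(P')$, for a generic pencil $P'\subset N$. By Bertini's theorem, the surface $S=\pi^{-1}(\PP(N))\subset X$ is normal. By Lemmas 3 and 4 it has at most Du Val singularities, and $K_S=\cO(-1)$.

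Near a singular point of $S$, the variety $X$ is the total space of a deformation of a Du Val singularity. Since $N$ is generic, the singularity has constant type along a smooth subvariety transversal to $S$. Such a deformation is analytically trivial (cf.\ \cite{Reid}). Thus $X$ is an orbifold near $S$, with charts $(\C^2/G)\times\C^{\dim W-3}$.

The reflexive extension of $\cA$ to the uniformizing charts is locally free outside codimension 3. Hence it is locally free near the generic surface $S$. Its Killing form is non-degenerate there, because this holds in codimension 1. So $\cA$ is an orbifold $sl_n$-bundle near $S$. In the next two paragraphs all bundles are orbifold bundles.

Let $\cD_X$ be the bundle of infinitesimal symmetries of the triple $(X,\cO(1),\cA)$, and define $\cD_S$ in the same way. We have exact sequences
\begin{equation}\label{at}
0\to\cO_S\oplus\cA|_S\to\cD_S\to T_S\to0,
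\end{equation}
$$0\to\cD_S(-1)\to\cD_X(-1)|_S\to(W/N)\otimes\cO_S\to0 .$$
We claim that the connecting map $W/N\to H^1(S,\cD_S(-1))$ is injective. Let $\nabla$ be a global section of $\cD_X(-1)|_S$. It sends the linear coordinates $u_i$ on $W$ to constants $\nu_i$, and its image in $W/N$ is the class of $\nu=(\nu_i)$. It sends $\V=H^0(X,\cA(1))$ to $H^0(S,\cA)=0$. Applying $\nabla$ to the identity $[x,y]=\sum u_i[x,y]_{w_i}$, we get $[x,y]_\nu=0$ in $H^0(S,\cA(1))=\V$. Hence $\nu=0$, which proves the claim.

Now $H^1(S,\cO(-1))=H^1(S,\cA(-1))=0$ and $T_S(-1)=\Omega^1_S$. So (\ref{at}) gives an injection
$$\kappa:W/N\to H^1(S,\Omega^1_S).$$
Its image lies in the kernel of the next connecting map of (\ref{at}). The $\cO$-component of that map is the product with $H=c_1(\cO(1))$, which is non-zero since $H^2=m$. By Hodge theory on orbifolds, $h^1(\Omega^1_S)\le b_2(S)=10-m-r$, where $r$ is the number of curves contracted by $\rho$. Therefore
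$$\dim W\le3+(9-m-r)\le12-m .$$

Suppose that equality holds and $m=3$ or $4$. Then $S$ is smooth, and $\kappa$ maps $W/N$ onto $H^\perp\subset H^2(S,\C)$. Choose a very general $\nu\in W$, so that $\kappa(\nu)$ is orthogonal to no non-zero rational class in $H^\perp$. Let $Y$ be the normal threefold $\pi^{-1}(\PP(N+\C\nu))$.

We have $H^1(S,\cO(j))=0$ for all $j$, and $H^1(Y,\cO(j))=0$ for $j\ll0$. By induction, $H^1(Y,\cO(j))=0$ for all $j$. So the graded ring of $Y$, modulo one linear form, is the anticanonical ring of $S$. Hence $Y$ is a cubic or an intersection of two quadrics.

As in Section 3, the structure group of $\cA|_{Y^\circ}$ reduces to $PGL_n$. By Lemma 7, $\cA|_{Y^\circ}=\ad E$, and $E|_S$ is exceptional by (\ref{acyc}). The class $\kappa(\nu)$ is the class of the extension $0\to T_S\to T_Y|_S\to\cO(1)\to0$. Since $\det E|_S$ extends to $Y^\circ$, this class lifts to the Atiyah bundle of $\det E|_S$. This means that $\kappa(\nu)\cdot c_1(E|_S)=0$. By the choice of $\nu$, the class $c_1(E|_S)$ is a rational multiple of $H$, which contradicts Lemma 6.

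It remains to check sharpness. For $m\ge6$ take $\W(P)$. Let $n=2$. For $m=3,4,5$, Proposition 2 gives the dimensions $8,7,7$, from Examples 4 and 3. For $m=2$, an elliptic pencil is determined by its four branch points. By Theorem 1 it is then one of the diagonal pencils in the 10-dimensional structure described in the Introduction. $\blacksquare$

\section{Argument shift method for the algebras $q_{mn^2,kmn-1}$}

In this section $N=mn^2$, $K=kmn-1$ and $q=e^{2\pi i\tau}$. The Poisson algebra $q_{N,K}(\tau)$ has generators $x_\alpha$, $\alpha\in\Z/N\Z$. For $\gamma=\beta-\alpha\ne0$ the bracket is (see \cite{Od} and \cite[Section 5.2]{HP1})
$$
\{x_\alpha,x_\beta\}=\Big(\frac{\theta'_\gamma}{\theta_\gamma}+\frac{\theta'_{K\gamma}}{\theta_{K\gamma}}-2\pi iN\Big)x_\alpha x_\beta+\sum_{r\ne0,\gamma}\frac{\theta_0'\,\theta_{\gamma+(K-1)r}}{\theta_{Kr}\,\theta_{\gamma-r}}\,x_{\beta-r}x_{\alpha+r}.
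$$
Here all the functions are evaluated at $z=0$, and up to a common constant
$$
\theta_\gamma(z)=\vartheta(e^{2\pi iNz}q^\gamma)\,e^{2\pi i\gamma z+\pi i\gamma/N}q^{\gamma(\gamma-N)/2N},\qquad \vartheta(u)=\sum_{l\in\Z}(-u)^lq^{Nl(l-1)/2}.
$$
A vector is {\it admissible} if all brackets vanish at it. The linear part of the bracket at such a vector is a Lie bracket on the space of generators.

{\bf Theorem 4.} {\it The admissible vectors form $n^2$ subspaces of dimension $m$, which are permuted transitively by automorphisms of $q_{N,K}(\tau)$. Each of them can be identified with $H^0(C,M)$, $\deg M=m$, so that the following holds. The Lie algebra of $s\in H^0(C,M)$ is the direct sum of an $m$-dimensional abelian algebra and the algebra $(\V,[\cdot,\cdot]_s)$ of Example} 1 {\it for the bundle $\cA_{n,k^*}$, where $kk^*\equiv1$ modulo $n$. This decomposition does not depend on $s$.}

The description of the admissible vectors was announced without proof in \cite[Theorem 4]{OS}. The proof of Theorem 4 is based on a Lax form of the bracket. The relation between these algebras and elliptic Lax matrices goes back to Cherednik \cite{Ch}. We verify directly the identity that we need.

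Kronecker's formula
$$
-\frac{\vartheta'(1)\vartheta(uv)}{\vartheta(u)\vartheta(v)}=\Big(\sum_{a,b\ge0}-\sum_{a,b<0}\Big)q^{Nab}u^av^b,\qquad |q^N|<|u|,|v|<1,
$$
expands the coefficients with $r\ne0,\gamma$. The logarithmic derivative of the product formula for $\vartheta$ expands the first term. Put $\lambda=1+kmn$, so that $K\lambda\equiv-1$ modulo $N$. After dividing the bracket by $-2\pi iN$, we obtain
\begin{equation}\label{series}
\{x_\alpha,x_\beta\}=\sum_{\substack{p,t\in\Z\\ t-\lambda p\,\equiv\,\beta-\alpha\ ({\rm mod}\,N)}}\frac{\sgn p+\sgn t}{2}\;q^{pt/N}x_{\alpha+t}x_{\beta-t}.
\end{equation}
For $\alpha=\beta$ both sides vanish.

The parts $p=0$ and $t=0$ of this series diverge, and we sum them as follows. A series $\frac12\sum\sgn(t-c)$ over a residue class modulo $N$ is summed with the weights $e^{-\varepsilon|t-c|}$, $\varepsilon\to+0$. For $c=0$ and the class of $b$, $0<b<N$, this gives $\frac12-\frac bN$. Moving the centre of the weights from $c$ to $c'$ adds $(c'-c)/N$ to the sum.

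Let $E_{a,b}$ be the matrix units, with $a,b\in\Z/n\Z$. Put
$$
L(z)=\sum_{a\in\Z/n\Z}\ \sum_{p\in\Z}x_{p-mna}\,q^{p^2/2N}e^{2\pi ipz/n}E_{a,a+kp}.
$$
For $0<{\rm Im}\,z<{\rm Im}\,\tau$, and with the same summation rule when $p=0$, put
$$
r(z)=\sum_{a\in\Z/n\Z}\ \sum_{p,j\in\Z}\frac{\sgn p+\sgn(j+\frac12)}{2}\,q^{pj/n}e^{2\pi ipz/n}E_{a,a+kp}\otimes E_{a-j+kp,\,a-j}.
$$

{\bf Lemma 8.} {\it The bracket} (\ref{series}) {\it is equivalent to}
\begin{equation}\label{skl}
\{L(z_1)\stackrel{\otimes}{,}L(z_2)\}=[\,r(z_1-z_2),\,L(z_1)\otimes L(z_2)\,].
\end{equation}

{\bf Proof.} We compare the coefficients of
$$q^{(p_1^2+p_2^2)/2N}e^{2\pi i(p_1z_1+p_2z_2)/n}E_{a_1,a_1+kp_1}\otimes E_{a_2,a_2+kp_2}.$$
Put $\alpha=p_1-mna_1$ and $\beta=p_2-mna_2$. On the left the coefficient is $\{x_\alpha,x_\beta\}$. On the right, replace the index $j$ by $t=p+p_2-p_1+mnj$. Then the power of $q$ is $q^{pt/N}$, and $\sgn(j+\frac12)=\sgn(t-p-c)$ with $c=p_2-p_1-\frac{mn}2$.

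In the product $r\,(L\otimes L)$ we have $j\equiv a_1-a_2+kp$ modulo $n$. This is the congruence in (\ref{series}), and the contribution is
$$\sum\frac{\sgn p+\sgn(t-p-c)}2\,q^{pt/N}x_{\alpha+t}x_{\beta-t}.$$
In the product $(L\otimes L)\,r$ we have $j\equiv a_1-a_2-k(p+p_2-p_1)$ modulo $n$, that is, $\lambda t-p\equiv\beta-\alpha$ modulo $N$. The monomial is $x_{\alpha-p}x_{\beta+p}$. After the substitution $(p,t)\mapsto(-t,-p)$ the contribution becomes
$$\sum\frac{-\sgn t+\sgn(t-p-c)}2\,q^{pt/N}x_{\alpha+t}x_{\beta-t},$$
summed over the same set as the first one.

The divergent parts are $p=0$ in the first sum, centred at $t=c$, and $t=0$ in the second sum, centred at $p=-c$. Moving both centres to 0 changes each sum by $-(c/N)x_\alpha x_\beta$. So we may subtract the sums term by term, and the result is (\ref{series}). $\blacksquare$

{\bf Proof of Theorem 4.} Let $\mathbf a={\rm diag}(e^{-2\pi ik^*a/n})$ and $\mathbf b=\sum_aE_{a-1,a}$. These matrices satisfy (\ref{ab}) with $-k^*$ in place of $k$, and
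$$L(z+1)=\mathbf aL(z)\mathbf a^{-1},\qquad L(z+\tau)=q^{-m/2}e^{-2\pi imz}\,\mathbf bL(z)\mathbf b^{-1}.$$
Counting dimensions, we see that $x\mapsto L$ identifies $\C^N$ with $H^0(C,(\cO\oplus\cA)\otimes M)$, where $\cA=\cA_{n,k^*}$.

The terms of $r$ with $j=0$ sum to a rational function of $e^{2\pi iz/n}$ with simple poles at the integers. Its residue at 0 is $c_0\Pi$, where $\Pi$ is the permutation operator and $c_0\ne0$. The remaining terms converge for $|{\rm Im}\,z|<{\rm Im}\,\tau$. Re-expanding for ${\rm Im}\,z<0$ replaces $\sgn(j+\frac12)$ by $\sgn(j-\frac12)$. Hence, modulo multiples of $1\otimes1$, the shifts of $z$ by $1$ and $\tau$ conjugate $r$ by $\mathbf a\otimes1$ and $\mathbf b\otimes1$.

Moreover, $r$ commutes with $\mathbf a\otimes\mathbf a$ and $\mathbf b\otimes\mathbf b$. Thus in (\ref{skl}) we may replace $r$ by its traceless part, which is Belavin's matrix
$$r_0(z)=\sum_{\mathbf t}w_{\mathbf t}(z)\,\mathbf t\otimes\mathbf t^{-1}.$$
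Here $\mathbf t$ runs over the matrices $\mathbf a^i\mathbf b^j\ne1$, and each $w_{\mathbf t}$ has a non-zero residue at 0.

The vectors $L=s(z)\,\mathbf a^i\mathbf b^j$ with scalar $s$ are admissible. Conversely, let $L\ne0$ be admissible, of generic rank $e$. Let $I(z)$ be the image of $L(z)$, extended holomorphically to all $z$. Then $r_0(z_1-z_2)$ preserves $I(z_1)\otimes I(z_2)$. Its trace on this space is an elliptic function of $z_1$ with at most one simple pole, of residue $c_0(e-e^2/n)$. This residue must vanish, so $e=n$.

The conjugation $g(z)$ by $L(z)$ therefore satisfies
$$(g(z_1)\otimes1)\,r_0(z_1-z_2)=(1\otimes g(z_2)^{-1})\,r_0(z_1-z_2).$$
For generic $z_2$, the tensor $r_0(z_1-z_2)$ is holomorphic and non-degenerate near any given $z_1$. So $g$ is a holomorphic endomorphism of $\cA$. Since $\cA$ is a sum of distinct line bundles of degree 0, the map $g$ multiplies each $\mathbf t$ by a constant. This forces $L=s(z)\,\mathbf a^i\mathbf b^j$.

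These $n^2$ spaces are the joint eigenspaces of $x_\alpha\mapsto x_{\alpha+mn}$ and $x_\alpha\mapsto e^{2\pi i\alpha/n}x_\alpha$. They are permuted transitively by the Poisson automorphisms $x_\alpha\mapsto x_{\alpha+1}$ and $x_\alpha\mapsto e^{2\pi i\alpha/N}x_\alpha$.

So it is enough to shift by $s(z)\cdot1$, where $s\in H^0(C,M)$. The resulting linear bracket is
$$\{L(z_1)\stackrel{\otimes}{,}L(z_2)\}_s=[\,r_0(z_1-z_2),\ s(z_2)L(z_1)\otimes1+s(z_1)\,1\otimes L(z_2)\,].$$
The right-hand side lies in $sl_n\otimes sl_n$ and depends only on the traceless part $L_0$ of $L$. Hence the coefficients of $\tr L$ span an $m$-dimensional central subspace. The linear functions of $L_0$ form a complementary ideal. By Serre duality this ideal is $H^0(\cA\otimes M)^*=\V$.

Suppose $s$ has simple zeros $\zeta_1,\dots,\zeta_m$, and put $\Lambda_i=L_0(\zeta_i)/s'(\zeta_i)$. Setting $z_1=\zeta_i$ and letting $z_2\to\zeta_j$, we find
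$$\{\Lambda_i\stackrel{\otimes}{,}\Lambda_j\}_s=-c_0\,\delta_{ij}\,[\Pi,\Lambda_i\otimes1].$$
For $X=(X_i)\in\oplus_i\cA_{\zeta_i}$, the element $\delta_s(X)$ in (\ref{delta}) is the linear function
$$\sum_i{\rm Res}_{\zeta_i}\frac{\tr(X_iL_0)}{s}\,dz=\sum_i\tr(X_i\Lambda_i).$$
So on $\V$ the bracket $\{\cdot,\cdot\}_s$ equals $[\cdot,\cdot]_s$, up to a non-zero constant factor independent of $s$. By linearity this holds for all $s$. Rescaling the identification with $H^0(C,M)$ removes the factor. $\blacksquare$

{\bf Remark 2.} Theorem 4 and Proposition 1 prove Conjectures 1 and 2 of \cite{OS}, with two points made precise. The Lie algebra of $s$ is isomorphic to $\oplus_{i=1}^m gl_n$ exactly when $s$ has simple zeros. The parameter $k$ in (\ref{ab}) is inverse modulo $n$ to the parameter $k$ in $q_{mn^2,kmn-1}(\tau)$.

\end{document}
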